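\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\tilde}{\widetilde}
\newcommand{\RR}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\ent}{ent}
\DeclareMathOperator{\dv}{div}

\title[Optimal spectral diameter and volume comparison]{Optimal spectral Bonnet--Myers and Bishop--Gromov theorems on complete manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
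Let $n\geq3$ and $0<\gamma\leq\frac{n-1}{n-2}$, and let $(M^n,g)$ be a complete manifold with a positive function $u$ such that
\[
-\gamma\Delta u+\Ric u\geq(n-1)u.
\]
For closed $M$, Antonelli and Xu proved that the universal cover has volume at most $\vol(\Sph^n)$, and diameter at most $\pi$ times a power of $\max u/\min u$. We give optimal versions of both statements.

The volume bound and the finiteness of $\pi_1(M)$ hold without compactness if $\gamma\leq\frac4{n-1}$. For larger $\gamma$ they hold as soon as the volume of $M$ grows more slowly than that of the hyperbolic space saturating the curvature condition. In the diameter bound we replace the power by a logarithm, and we find the exact supremum of the diameter for every $n$, $\gamma$ and every bound on $\sup u/\inf u$. We also prove a Bonnet--Myers estimate, valid for all these $\gamma$, in which $u$ does not appear.
\end{abstract}

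\maketitle
\tableofcontents

\section{Introduction}

\subsection{Statement of the results}

This paper sharpens the spectral diameter and volume comparison theorem of Antonelli and Xu \cite[Theorem 1]{AX}. Write $\Ric(x)$ for the least eigenvalue of the Ricci tensor at $x$, and $\tilde M$ for the Riemannian universal cover of $M$. Their theorem concerns a closed manifold $M^n$, $n\geq3$, with a smooth function $u>0$ such that
\begin{equation}\label{eq:main}
\gamma\Delta u\leq u\Ric-(n-1)\lambda u,
\end{equation}
where $\lambda>0$ and $0\leq\gamma\leq\frac{n-1}{n-2}$. It gives $\vol(\tilde M)\leq\lambda^{-n/2}\vol(\Sph^n)$, with rigidity, and
\[
\diam(\tilde M)\leq\frac{\pi}{\sqrt\lambda}\,e^{\omega(u)},\qquad\text{where}\quad\omega(u):=\frac{n-3}{n-1}\,\gamma\,\log\frac{\sup u}{\inf u}.
\]
We replace compactness by an optimal growth condition, and $\pi e^{\omega(u)}$ by $\pi+\omega(u)$. The case $\gamma=0$ is classical, so we leave it out.

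\begin{theorem}\label{thm:main}
Let $(M^n,g)$ be complete, with $n\geq3$. Let $0<\gamma\leq\frac{n-1}{n-2}$ and $\lambda>0$, and let $u\in C^\infty(M)$ be positive and satisfy \eqref{eq:main}. If $\gamma>\frac4{n-1}$, assume also that for some $o\in M$
\begin{equation}\label{eq:growth}
\liminf_{r\to\infty}e^{-hr}\vol(B_r(o))=0,\qquad h:=\frac{2(n-1)\sqrt\lambda}{\sqrt{(n-1)\gamma-4}}.
\end{equation}
Then $\inf u>0$, and the following hold.
\begin{enumerate}
\item\label{it:diam} \emph{A logarithmic diameter bound.} If $\sup u<\infty$, then
\begin{equation}\label{eq:diam}
\diam(\tilde M)\leq\frac1{\sqrt\lambda}\Big(\pi+\frac{n-3}{n-1}\,\gamma\,\log\frac{\sup u}{\inf u}\Big).
\end{equation}
\item\label{it:vol} \emph{The sharp volume bound.} The group $\pi_1(M)$ is finite, and
\begin{equation}\label{eq:vol}
\vol(\tilde M)\leq\lambda^{-n/2}\vol(\Sph^n).
\end{equation}
Equality forces $u$ to be constant and $\tilde M$ to be the round sphere of radius $\lambda^{-1/2}$.
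\item\label{it:sets} \emph{A distance bound independent of $u$.} Any two Borel sets $A_1,A_2\subset\tilde M$ of positive volume satisfy
\begin{equation}\label{eq:sets}
d(A_1,A_2)\leq\frac1{\sqrt\lambda}\Big(4+\frac1{\sqrt n}\log\frac{\lambda^{-n/2}\vol(\Sph^n)}{\min\{\vol(A_1),\vol(A_2)\}}\Big).
\end{equation}
\end{enumerate}
\end{theorem}

Condition \eqref{eq:growth} is imposed on $M$, and not on its cover. It holds if $M$ is closed, has finite volume, or has subexponential volume growth.

The bound \eqref{eq:diam} is the best possible when $\gamma=\frac{n-1}{n-2}$. To state the best bound for every $\gamma$, let $n\geq4$ and set
\begin{equation}\label{eq:bN}
b:=\frac{(n-1)-(n-2)\gamma}{(n-3)^2\gamma}\geq0,\qquad N(x,y):=1+x^2-xy+by^2.
\end{equation}
Note that $b-\frac14$ has the sign of $\frac4{n-1}-\gamma$. Let $\mu_0:=\sqrt{\max\{\frac14-b,0\}}$, so that $N(x,y)\geq1-\mu_0^2y^2$. For $\mu>\mu_0$ and $\omega\geq0$ define
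\begin{equation}\label{eq:D}
\Psi_\mu(x):=\max_{0\leq y\leq1/\mu}\frac{1-\mu y}{N(x,y)},\qquad
D(\omega):=2\inf_{\mu>\mu_0}\Big\{\mu\omega+\int_0^\infty\Psi_\mu(x)\dd x\Big\}.
\end{equation}

\begin{theorem}\label{thm:exact}
Fix $n\geq4$, $0<\gamma\leq\frac{n-1}{n-2}$, $\lambda>0$ and $\omega\geq0$. Consider all complete $(M^n,g)$ that carry a smooth positive solution $u$ of \eqref{eq:main} with $\omega(u)\leq\omega$. The supremum of $\sqrt\lambda\diam(\tilde M)$ over this class equals $D(\omega)$, and it is approached by rotationally symmetric metrics on $\Sph^n$.

One has $D(\omega)\leq\pi+\omega$, with equality for all $\omega$ if $\gamma=\frac{n-1}{n-2}$. As $\omega\to\infty$,
\begin{equation}\label{eq:asymp}
D(\omega)\sim
\begin{cases}
\pi\big(1-\frac1{4b}\big)^{-1/2}&\text{if }\gamma<\frac4{n-1},\\[2pt]
2\sqrt\omega&\text{if }\gamma=\frac4{n-1},\\[2pt]
\sqrt{1-4b}\;\omega&\text{if }\gamma>\frac4{n-1}.
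\end{cases}
\end{equation}
\end{theorem}

Theorem \ref{thm:main} also yields an eigenvalue inequality for arbitrary complete manifolds. Let $\lambda_1(-\gamma\Delta+\Ric)$ be the infimum of $\int\gamma|\nabla\varphi|^2+\Ric\varphi^2$ over $\varphi\in C_c^\infty(M)$ with $\int\varphi^2=1$, and let $\ent(M):=\liminf_{r\to\infty}r^{-1}\log\vol(B_r(o))$.

\begin{corollary}\label{cor:eigen}
Let $(M^n,g)$ be complete, with $n\geq3$, and let $0<\gamma\leq\frac{n-1}{n-2}$. Then
\[
\lambda_1(-\gamma\Delta+\Ric)\leq\max\bigg\{(n-1)\Big(\frac{\vol(\Sph^n)}{\vol(\tilde M)}\Big)^{2/n},\ \frac14\Big(\gamma-\frac4{n-1}\Big)\ent(M)^2\bigg\},
\]
where the second entry is omitted if $\gamma\leq\frac4{n-1}$. Round spheres give equality, and so do hyperbolic spaces when $\gamma\geq\frac4{n-1}$.
\end{corollary}

Some comments on the sharpness of these statements follow.
\begin{enumerate}[label=(\roman*)]
\item Condition \eqref{eq:growth} cannot be relaxed to $\vol(B_r(o))=O(e^{hr})$. For each $\gamma>\frac4{n-1}$ there is a hyperbolic manifold with this growth that satisfies \eqref{eq:main} and has infinite volume and infinite fundamental group (Remark \ref{rmk:hyperbolic}).
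\item When $n\geq4$ and $\gamma\geq\frac4{n-1}$, the hypotheses of Theorem \ref{thm:main} do not force $M$ to be compact (Remark \ref{rmk:cusp}). So \eqref{eq:vol} does not reduce to the closed case.
\item The restriction $\gamma\leq\frac{n-1}{n-2}$ is necessary even for closed manifolds \cite[Remark 4]{AX}.
\item If $\lambda=1$ and all unit balls of $M$ have volume at least $v>0$, then \eqref{eq:sets} gives
\[
\diam(\tilde M)\leq6+\frac1{\sqrt n}\log\frac{\vol(\Sph^n)}v.
\]
By \eqref{eq:asymp}, some dependence on $v$ is unavoidable when $n\geq4$ and $\gamma\geq\frac4{n-1}$. We do not claim that the constants in \eqref{eq:sets} are optimal.
\end{enumerate}

We now compare our results with earlier work.
\begin{enumerate}[label=(\roman*)]
\item If $n=3$, or if $\gamma<\frac4{n-1}$, then \eqref{eq:main} implies that $M$ is compact \cite{SY,Xu}, and \eqref{eq:vol} is \cite[Corollary 1]{AX}. For $n=3$ the bound \eqref{eq:diam} is known as well; its equality case is studied in \cite{Ru}.
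\item For $\gamma<\frac4{n-1}$, Shen and Ye \cite{SY} proved a diameter bound independent of $u$, and Hong and Wang \cite[Theorem 1.3]{HW} showed that it is optimal. Their constant is the limit in the first line of \eqref{eq:asymp}.
\item For $n\geq4$ and $\gamma\geq\frac4{n-1}$, the earlier diameter bounds known to us are powers of $\sup u/\inf u$. The bound of \cite{AX} is reproved in \cite{HW}, and Antonelli, Li and Sweeney \cite{ALS} lowered its exponent. The examples in \cite[Remark 2]{AX} have unbounded diameter for $\gamma>\frac4{n-1}$. Theorem \ref{thm:exact} gives the exact dependence on $\sup u/\inf u$, and it includes the endpoint $\gamma=\frac4{n-1}$.
\item Once $\inf u>0$ is known, \eqref{eq:vol} follows from the radial comparison of Hong and Wang \cite[Theorem 1.1]{HW}. What is new in Item \ref{it:vol} is that the lower bound on $u$ is proved, with no compactness and no assumption on $u$ at infinity.
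\item For noncompact $M$ and $\gamma<\frac4{n-1}$, Jin \cite{Jin} proved the inequality $\lambda_1(-\gamma\Delta+\Ric)\leq(\gamma-\frac4{n-1})\lambda_1(-\Delta)$. Corollary \ref{cor:eigen} is a counterpart on the other side of the threshold. The alternative between finite volume and exponential growth recalls the theorem of Li and Wang \cite{LW} on ends with positive spectrum, but the proof is different.
\end{enumerate}

\subsection{Strategy of the proof}

We work along geodesics of the conformal metric $\hat g=u^{2\gamma}g$, an idea of Shen and Ye \cite{SY}. Our starting point is the Riccati inequality of Hong and Wang \cite[Proposition 2.1]{HW} for the weighted mean curvature of the level sets of a $\hat g$-distance function. It is closely related to the comparison theory of Wylie and Yeroshkin \cite{WY} for weighted Ricci curvature of effective dimension one. We rederive the facts we need.

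The weighted mean curvature changes sign at most once. Each geodesic therefore has an expanding phase followed by a contracting phase, and all three estimates come from studying these phases separately.

For the diameter, we construct a function that decreases at least at unit rate during the expanding phase. A convex duality argument shows that the resulting bound is exact.

For the volume, suppose that $\inf u=0$. We aim geodesics from a fixed ball at a point where $u$ is very small, or towards infinity if $\hat g$ is incomplete. At least half of them must remain in the expanding phase for as long as we please. This is impossible if $\gamma\leq\frac4{n-1}$. For larger $\gamma$ it makes the unweighted volume grow at least like $e^{hr}$.

For \eqref{eq:sets}, we show that a weighted volume decays exponentially in the contracting phase. Moreover, a long geodesic starts to contract no later than just past its midpoint, when seen from one of its two ends.

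\subsection{Organization of the paper}
Section \ref{sec:diam} contains the Riccati inequality and the proof of Theorem \ref{thm:exact}. In Section \ref{sec:vol} we prove that $\inf u>0$, deduce Items \ref{it:diam} and \ref{it:vol} of Theorem \ref{thm:main} and Corollary \ref{cor:eigen}, and give the noncompact examples. Item \ref{it:sets} is proved in Section \ref{sec:sets}.

\subsection{Notations}
Manifolds are smooth, connected and without boundary. Lengths, balls, volumes and differential operators refer to $g$, and $\hat d$ is the distance of $\hat g$. All curves, including $\hat g$-geodesics, are parametrized by $g$-arclength. After rescaling the metric, \emph{we assume $\lambda=1$ from now on}, except in the proof of Corollary \ref{cor:eigen}.

\section{Weighted geodesics and diameter bounds}\label{sec:diam}

Let $(M^n,g)$ be complete, and let $u>0$ satisfy \eqref{eq:main}. Set
\[
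\phi:=\gamma\log u,\qquad w:=\frac{n-3}{n-1}\,\phi,\qquad\hat g:=e^{2\phi}g,\qquad\beta:=\frac1\gamma-\frac{n-2}{n-1}\geq0.
\]
The oscillation of $w$ is $\omega(u)$, and \eqref{eq:main} becomes
\begin{equation}\label{eq:phi}
\Delta\phi+\frac1\gamma|\nabla\phi|^2\leq\Ric-(n-1).
\end{equation}

Let $\rho$ be a smooth function on an open set, with $|\nabla\rho|=e^\phi$. We will always take $\rho=\pm\hat d(S,\cdot)$, where $S$ is either a point (when $\hat g$ is complete) or the boundary of a bounded smooth domain (and then we work inside the domain). Such a function is smooth away from $S$ and from the cut locus of $S$, which is a closed null set. A minimizing $\hat g$-geodesic issuing from $S$ can meet the cut locus only at its final point.

Put $\nu:=\nabla\rho/|\nabla\rho|$, and write a prime for the derivative along $\nu$. Let $\mathrm{II}$ be the second fundamental form of the level sets of $\rho$, and define
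\[
H:=\dv\nu,\qquad X:=H+\phi',\qquad x:=\frac X{n-1},\qquad z:=e^wx.
\]
Since $\Delta\rho=e^\phi X$ and $\nabla^2\rho(\nu,\cdot)=e^\phi\mathrm d\phi$, we have
\begin{gather*}
\tfrac12\Delta|\nabla\rho|^2=e^{2\phi}\big(\Delta\phi+2|\nabla\phi|^2\big),\qquad
\langle\nabla\rho,\nabla\Delta\rho\rangle=e^{2\phi}\big(X'+\phi'X\big),\\
|\nabla^2\rho|^2=e^{2\phi}\big(|\mathrm{II}|^2+2|\nabla\phi|^2-(\phi')^2\big).
\end{gather*}
Bochner's formula then reads $X'=\Delta\phi-|\mathrm{II}|^2-H\phi'-\Ric(\nu,\nu)$. By \eqref{eq:phi} and the inequality $|\mathrm{II}|^2\geq H^2/(n-1)$,
\begin{equation}\label{eq:R1}
X'\leq-(n-1)-Q,\qquad Q:=\frac{H^2}{n-1}+H\phi'+\frac{(\phi')^2}\gamma.
\end{equation}
Substituting $H=X-\phi'$ gives $Q=\frac{X^2}{n-1}+\frac{n-3}{n-1}X\phi'+\beta(\phi')^2$. Hence, for $n\geq4$, \eqref{eq:R1} is equivalent to
\begin{equation}\label{eq:R2}
x'\leq-\big(1+x^2+xw'+b(w')^2\big)=-N(x,-w').
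\end{equation}
For $n=3$ we have $w\equiv0$, and \eqref{eq:R2} still holds. In that case we define $N$ and $D$ with $b:=0$. Since $b\geq0$, \eqref{eq:R2} implies
\begin{equation}\label{eq:R3}
z'\leq-e^w-z^2e^{-w}.
\end{equation}
These inequalities are invariant under the reversal $(t,x)\mapsto(-t,-x)$, which corresponds to replacing $\rho$ by $-\rho$.

\begin{lemma}\label{lem:z}
A solution $z$ of \eqref{eq:R3} on an interval is strictly decreasing. Let $t_1<t_2$, and set $I_\pm:=\int_{t_1}^{t_2}e^{\pm w}\dd t$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $z(t_2)\geq0$, then $z(t_1)\geq I_+$ and $z(t_2)I_-<1$.
\item If $z(t_1)\leq0$, then $|z(t_2)|\geq I_+$ and $|z(t_1)|I_-<1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Integrate $z'\leq-e^w$, and integrate $(1/z)'\geq e^{-w}$ on intervals where $z\neq0$.
\end{proof}

Taking $y=0$ in \eqref{eq:D} shows that $\Psi_\mu(x)\geq(1+x^2)^{-1}$. If $\mu(1+x^2)\geq x$, then $(1-\mu y)(1+x^2)\leq N(x,y)$ for all $y\geq0$. Therefore
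\begin{equation}\label{eq:Psi}
\Psi_\mu(x)=\frac1{1+x^2}\qquad\text{whenever }\mu(1+x^2)\geq x.
\end{equation}
In particular $\int_0^\infty\Psi_\mu$ is finite for every $\mu>\mu_0$, and equals $\pi/2$ for $\mu>\frac12$. Since $\mu_0\leq\frac12$, with equality when $b=0$, we obtain
\begin{equation}\label{eq:Dlinear}
D(\omega)\leq\pi+\omega,\qquad\text{with equality if }b=0.
\end{equation}

\begin{lemma}\label{lem:length}
Let $x,w$ be $C^1$ functions satisfying \eqref{eq:R2} on an open interval $I$. If the oscillation of $w$ is at most $\omega$, then $|I|\leq D(\omega)$.
\end{lemma}

\begin{proof}
Adding a constant to $w$, we assume $0\leq w\leq\omega$. By Lemma \ref{lem:z}, $x$ vanishes at most once. By the reversal symmetry it suffices to prove, for each $\mu>\mu_0$, that
\begin{equation}\label{eq:half}
|I|\leq\mu\omega+\int_0^\infty\Psi_\mu\qquad\text{if $x>0$ on $I$.}
\end{equation}
If $\mu<\frac12$, let $x_-<1<x_+$ be the roots of $\mu(1+x^2)=x$. Otherwise let $x_\pm:=1$. Define $P(x):=\Psi_\mu(x)$ for $x_-<x<x_+$, and $P(x):=\mu/x$ for all other $x>0$. By \eqref{eq:Psi}, $P$ is continuous. Also $P\geq\mu/x$, because $\Psi_\mu\geq(1+x^2)^{-1}>\mu/x$ on $(x_-,x_+)$. We claim that
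\begin{equation}\label{eq:calib}
P(x)N(x,y)\geq1-\mu y\qquad\text{for all }x>0,\ y\in\RR.
\end{equation}
If $x\notin(x_-,x_+)$, the difference of the two sides is $\frac\mu x(1+x^2+by^2)-1\geq0$. If $x\in(x_-,x_+)$, the quotient in \eqref{eq:D} has positive $y$-derivative at $y=0$ and vanishes at $y=1/\mu$, so its maximum is interior. The difference of the two sides of \eqref{eq:calib} is then a convex function of $y$ with a local minimum equal to zero. This proves the claim.

As $z$ is decreasing, $I$ splits into the three possibly empty intervals below.

\emph{Where $z>x_+e^\omega$.} The function $\zeta:=e^{-\omega}z$ is larger than $1$. Since $w\leq\omega$, \eqref{eq:R3} gives
\[
-\zeta'\geq e^{w-\omega}+\zeta^2e^{\omega-w}\geq1+\zeta^2.
\]
This interval has length at most $\int_{x_+}^\infty(1+\xi^2)^{-1}\dd\xi$.

\emph{Where $z<x_-$.} Here $z<1$ and $w\geq0$, so $-z'\geq e^w+z^2e^{-w}\geq1+z^2$. This interval has length at most $\int_0^{x_-}(1+\xi^2)^{-1}\dd\xi$.

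\emph{Where $x_-\leq z\leq x_+e^\omega$.} Consider
\[
W:=\mu\log z+\int_0^x\Big(P(\xi)-\frac\mu\xi\Big)\dd\xi.
\]
By \eqref{eq:R2} and \eqref{eq:calib},
\[
W'=P(x)x'+\mu w'\leq-P(x)N(x,-w')+\mu w'\leq-1.
\]
The integrand in $W$ is nonnegative and supported in $[x_-,x_+]$. So the oscillation of $W$ on this interval, and hence the length of the interval, is at most
\[
\mu\omega+\mu\log\frac{x_+}{x_-}+\int_{x_-}^{x_+}\Big(\Psi_\mu(\xi)-\frac\mu\xi\Big)\dd\xi=\mu\omega+\int_{x_-}^{x_+}\Psi_\mu.
\]
Adding the three lengths gives \eqref{eq:half}.
\end{proof}

\begin{lemma}\label{lem:diam}
If $0<\inf u\leq\sup u<\infty$, then $\diam(\tilde M)\leq D(\omega(u))$.
\end{lemma}

\begin{proof}
The lift of $u$ satisfies \eqref{eq:main} on $\tilde M$ and has the same range, and the lift of $\hat g$ is complete. Join two points $p,q\in\tilde M$ by a minimizing $\hat g$-geodesic, of $g$-length $\ell$. The function $\rho=\hat d(p,\cdot)$ is smooth near the interior of this geodesic. Lemma \ref{lem:length} gives $d(p,q)\leq\ell\leq D(\omega(u))$.
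\end{proof}

We turn to the optimality of $D$, with $n\geq4$. Call a pair $(\varrho,\sigma)$ of smooth functions on $[0,\infty)$ \emph{admissible} if $\varrho>0$, $\sigma\geq0$, the pair equals $\big((1+x^2)^{-1},0\big)$ outside a compact subset of $(0,\infty)$, and
\begin{equation}\label{eq:adm}
\varrho\,N(x,\sigma/\varrho)=(1+x^2)\varrho-x\sigma+b\,\sigma^2/\varrho\leq1.
\end{equation}
The left side of \eqref{eq:adm} is convex and $1$-homogeneous in $(\varrho,\sigma)$. In particular, admissible pairs form a convex set. The next construction uses thin warped products, as in \cite[Remark 2]{AX} and \cite[Section 3]{HW}.

\begin{lemma}\label{lem:sphere}
Let $(\varrho,\sigma)$ be admissible and let $\delta>0$. There are a smooth rotationally symmetric metric on $\Sph^n$ and a smooth positive solution $u$ of \eqref{eq:main} such that
\[
\omega(u)=\int_0^\infty\sigma,\qquad\diam(\Sph^n)\geq2\int_0^\infty\varrho-2\delta.
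\]
\end{lemma}

\begin{proof}
Let $\ell:=\int_0^\infty\varrho$. For $t\in(0,\ell]$ define $x(t)$ and $w(t)$ by
\[
t=\int_{x(t)}^\infty\varrho,\qquad w(t):=\int_0^{x(t)}\sigma.
\]
Then $x'=-1/\varrho$ and $w'=-\sigma/\varrho$, so \eqref{eq:adm} gives \eqref{eq:R2}. Near $t=0$ we have $x=\cot t$, near $t=\ell$ we have $x=\tan(\ell-t)$, and $w$ is constant near both points. Extend $x$ oddly and $w$ evenly across $t=\ell$. This gives a smooth solution of \eqref{eq:R2} on $(0,2\ell)$.

Set $\phi:=\frac{n-1}{n-3}w$, $u:=e^{\phi/\gamma}$, $X:=(n-1)x$ and $H:=X-\phi'$. Let $f$ solve $(n-1)f'=Hf$, with $f=\sin t$ near $0$. Then $f$ is even about $\ell$. Consider
\[
g=\mathrm dt^2+\varepsilon^2f(t)^2g_{\Sph^{n-1}}.
\]
Its radial Ricci eigenvalue is $-H'-H^2/(n-1)$. The tangential eigenvalue exceeds this by $(n-2)f^{-2}\big(\varepsilon^{-2}-(f')^2+ff''\big)$. If $(f')^2-ff''$ is bounded above, as it is here, the radial eigenvalue is thus the least one for small $\varepsilon\in(0,1)$. Since $\gamma\Delta u/u=\phi''+H\phi'+(\phi')^2/\gamma$, we get
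\begin{equation}\label{eq:warped}
\Ric-\gamma\frac{\Delta u}u=-X'-Q\geq n-1.
\end{equation}

It remains to smooth the two conical tips, and by symmetry we treat only $t=0$. Decrease $\delta<\pi/2$ so that $f=\sin t$ and $u$ is constant on $(0,2\delta)$. Choose a smooth function $\chi$ that vanishes for $t\geq\delta$, is positive for $t<\delta$, and equals $1$ for $t\leq\delta-\frac\varepsilon2\sin\delta$. For $K\geq0$ let $f_K$ solve
\[
f_K''=-(1+K\chi)f_K,\qquad f_K=\varepsilon\sin t\quad\text{for }t\geq\delta,
\]
and let $t_K\in[0,\delta)$ be its last zero before $\delta$. On $[t_K,\delta]$ the function $f_K$ is concave and increasing, so $f_K'(t_K)\geq\varepsilon\sin\delta/(\delta-t_K)$. This slope is continuous in $K$ and equals $\varepsilon$ at $K=0$. It tends to infinity with $K$, because $t_K\to\delta$.

Choose $K$ with $f_K'(t_K)=1$. Then $\delta-t_K\geq\varepsilon\sin\delta$, so $\chi=1$ near $t_K$, and $\mathrm dt^2+f_K^2g_{\Sph^{n-1}}$ closes up there as a round cap. On $[t_K,\delta]$ the function $f_K^2+(f_K')^2$ is nonincreasing, hence at most $1$. So both sectional curvatures $-f_K''/f_K$ and $(1-(f_K')^2)/f_K^2$ are at least $1$. Replace $\varepsilon f$ by $f_K$ on this interval. As $u$ is constant there, \eqref{eq:main} still holds. The two poles are at distance $2\ell-2t_K$.
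\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
The upper bounds are Lemma \ref{lem:diam} and \eqref{eq:Dlinear}. Define
\[
\mathcal T(\omega):=\sup\Big\{\int_0^\infty\varrho\ :\ (\varrho,\sigma)\text{ admissible},\ \int_0^\infty\sigma\leq\omega\Big\}.
\]
This function is concave and nondecreasing on $[0,\infty)$. It is finite by Lemmas \ref{lem:diam} and \ref{lem:sphere}. In view of Lemma \ref{lem:sphere}, optimality follows once we show that $D(\omega)\leq2\mathcal T(\omega)$.

For $\omega=0$ use the pair $\big((1+x^2)^{-1},0\big)$. For $\omega>0$, let $\mu\geq0$ be the slope of a supporting line of $\mathcal T$ at $\omega$. Every admissible pair then satisfies
\begin{equation}\label{eq:support}
\int_0^\infty(\varrho-\mu\sigma)\leq\mathcal T(\omega)-\mu\omega.
\end{equation}

We first check that $\mu\geq\mu_0$. If not, choose $y_0>0$ with $\mu y_0<1<\mu_0y_0$. Then $N(y_0/2,y_0)=1-\mu_0^2y_0^2<0$. Let $\chi\geq0$ be a nonzero smooth function with compact support in $\{x>0:N(x,y_0)<0\}$. The left side of \eqref{eq:adm} is subadditive, so the pair $\big((1+x^2)^{-1}+K\chi,\,Ky_0\chi\big)$ is admissible for every $K>0$. For large $K$ it violates \eqref{eq:support}.

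Now let $\mu'>\mu$. Each smooth function $y:(0,\infty)\to[0,1/\mu']$ with compact support gives an admissible pair $\big(1/N(x,y),\,y/N(x,y)\big)$. By \eqref{eq:support},
\[
\int_0^\infty\frac{1-\mu'y(x)}{N(x,y(x))}\dd x\leq\mathcal T(\omega)-\mu\omega.
\]
The supremum of the left side over all such $y$ is $\int_0^\infty\Psi_{\mu'}$. Indeed, the integrand is continuous in $(x,y)$, and by \eqref{eq:Psi} the value $y=0$ is optimal outside a compact subset of $(0,\infty)$, so mollified step functions approach the supremum. Hence $D(\omega)\leq2\mathcal T(\omega)+2(\mu'-\mu)\omega$, and we let $\mu'\downarrow\mu$.

It remains to prove \eqref{eq:asymp}. If $b<\frac14$, then $D(\omega)/\omega\to2\mu_0=\sqrt{1-4b}$, since $\int\Psi_\mu$ is finite for each $\mu>\mu_0$. If $b\geq\frac14$, then $\mu_0=0$ and $D(\omega)=o(\omega)$ for the same reason. In that case the almost minimizing $\mu$ in \eqref{eq:D} tend to $0$ as $\omega\to\infty$.

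For $b>\frac14$, as $\mu\downarrow0$ the function $\Psi_\mu$ increases to
\[
\max_{y\geq0}\frac1{N(x,y)}=\frac1{1+(1-\frac1{4b})x^2},
\]
which gives the first line of \eqref{eq:asymp}. For $b=\frac14$ we have $N=1+(x-y/2)^2$, and so $\Psi_\mu(\xi/\mu)\to\max\{1-2\xi,0\}$ for each $\xi>0$. This function is at most $1$, and by \eqref{eq:Psi} it is at most $\mu^2/\xi^2$ for $\xi\geq1$. Dominated convergence gives $\mu\int\Psi_\mu\to\frac14$. Therefore $D(\omega)\sim2\min_{\mu>0}\big(\mu\omega+\frac1{4\mu}\big)=2\sqrt\omega$.
\end{proof}

\section{Expanding geodesics and volume bounds}\label{sec:vol}

We keep the notation of Section \ref{sec:diam}, and introduce the measure
\[
\mathrm dm:=e^{\phi-w}\dd\vol=u^{\frac{2\gamma}{n-1}}\dd\vol.
\]
This is the weighted volume used in \cite{AX}. The computation that follows is the radial comparison of \cite{HW}.

Suppose for the moment that $\hat g$ is complete. Fix $q\in M$ and take $\rho=\hat d(q,\cdot)$. Off the cut locus of $q$ we use polar coordinates $(t,\theta)$, where $\theta\in T_qM$ is the $g$-unit initial direction of a minimizing $\hat g$-geodesic and $t$ is $g$-arclength along it. Since $\partial_t=\nu$, we have $\mathrm d\vol=J\dd t\dd\theta$ with $J'=HJ$. As $t\to0$, $J\sim t^{n-1}$ and $H\sim(n-1)/t$. Set
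\[
F:=(e^\phi J)^{\frac1{n-1}},\qquad s:=\int_0^te^{-w}.
\]
Then $F'=xF$, and
\begin{equation}\label{eq:polar}
\mathrm dm=F^{n-1}e^{-w}\dd t\dd\theta=F^{n-1}\dd s\dd\theta.
\end{equation}
Moreover $F_s=zF$, so \eqref{eq:R3} gives
\begin{equation}\label{eq:F}
F_{ss}\leq-e^{2w}F,\qquad F|_{s=0}=0,\qquad F_s|_{s=0}=e^{\frac{n-2}{n-1}\phi(q)}.
\end{equation}
In particular $F$ is concave in $s$. With no lower bound on $u$, we deduce
\begin{equation}\label{eq:smallmass}
m\big(\{s\leq R\}\big)\leq\frac{\vol(\Sph^{n-1})}n\,R^n\,e^{(n-2)\phi(q)}\qquad\text{for all }R>0.
\end{equation}

\begin{lemma}\label{lem:bishop}
If $\inf u=1$, then $\vol(\tilde M)\leq m(\tilde M)\leq\vol(\Sph^n)$.
\end{lemma}

\begin{proof}
We work on $\tilde M$, where $\phi\geq0$ and $w\geq0$. Thus $\hat g$ is complete and $m\geq\vol$. By \eqref{eq:F} and Sturm comparison, $s<\pi$ and $F\leq e^{\frac{n-2}{n-1}\phi(q)}\sin s$ before the cut locus. Then \eqref{eq:polar} gives $m(\tilde M)\leq e^{(n-2)\phi(q)}\vol(\Sph^n)$. Take the infimum over $q$.
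\end{proof}

The next two lemmas describe what happens when $u$ is not bounded away from zero. In that case $M$ is noncompact.

\begin{lemma}\label{lem:expanding}
Suppose that $\inf u=0$. Fix $o\in M$ and $T\geq2$. There are a function $\rho$ as in Section \ref{sec:diam} and an open set $G\subset B_1(o)$, with $\vol(G)\geq\frac12\vol(B_1(o))$, such that the integral curve of $\nu$ from each $p\in G$ exists on $[0,T]$ and has $x>0$ there.
\end{lemma}

\begin{proof}
We take $\rho=-\hat d(S,\cdot)$, with $S$ to be chosen. If $\hat g$ is complete, $S$ will be a point outside $B_{T+3}(o)$. If not, $S$ will be the boundary of a bounded smooth domain containing $B_{T+3}(o)$.

Let $p\in B_1(o)$ lie off the cut locus of $S$. The integral curve of $\nu$ from $p$ is the minimizing $\hat g$-geodesic from $p$ to $S$, and its $g$-length $\ell_p$ exceeds $T+2$. Call $p$ \emph{good} if $x(T)>0$ on this curve, and \emph{bad} otherwise. The good points form an open set $G$, and by Lemma \ref{lem:z} their curves have $x>0$ on all of $[0,T]$.

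Let $C_T$ be the maximum of $e^{|w|}$ on $\overline{B_{T+2}(o)}$. If $p$ is bad, Lemma \ref{lem:z}(b) gives $z(T+1)\leq-1/C_T$. A second application gives $\int_{T+1}^{\ell_p}e^{-w}\leq C_T$. Hence
\begin{equation}\label{eq:bad}
\int_0^{\ell_p}e^{-w}\dd t\leq R:=(T+2)C_T\qquad\text{for every bad point }p.
\end{equation}
The number $R$ does not depend on $S$.

\emph{Case 1: $\hat g$ is complete.} Take $S=\{q\}$. By \eqref{eq:bad}, the bad points lie in the set $\{s\leq R\}$ of the polar coordinates centered at $q$. Since $\inf u=0$, we can choose $q\notin B_{T+3}(o)$ with $\phi(q)$ as negative as we like. By \eqref{eq:smallmass}, the bad set then has arbitrarily small $m$-measure. On $B_1(o)$ the measures $m$ and $\vol$ are comparable, so a suitable $q$ gives $\vol(G)\geq\frac12\vol(B_1(o))$.

\emph{Case 2: $\hat g$ is incomplete.} Some curve of finite $\hat g$-length starts at $o$ and leaves every compact set. So there is $L<\infty$, independent of the chosen domain, such that
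\[
\int_0^{\ell_p}e^\phi\dd t=\hat d(p,S)\leq L
\]
for all $p$ as above. Since $w$ is a nonnegative multiple of $\phi$, we have $e^{-w}+e^\phi\geq1$ everywhere. Thus a bad point has $\ell_p\leq R+L$. If the domain contains $B_{R+L+2}(o)$, there are no bad points.
\end{proof}

\begin{lemma}\label{lem:growth}
Suppose that $\inf u=0$. Then $\gamma>\frac4{n-1}$, and for each $o\in M$ there is $c>0$ such that $\vol(B_r(o))\geq c\,e^{hr}$ for all $r\geq3$.
\end{lemma}

\begin{proof}
Let $T\geq2$, and take $\rho$ and $G$ from Lemma \ref{lem:expanding}. Below, $c$ and $C$ are positive constants that may depend on $(M,g,u,o)$ and $\gamma$, but not on $T$, $\rho$ or $p\in G$. The time-$t$ flow of $\nu$ has Jacobian $J(t):=\exp\int_0^tH$ at $p$.

For $t\in[0,1]$ the curve from $p$ stays in $B_2(o)$, where $\phi$ and $\nabla\phi$ are bounded. Since $X>0$, we have $H=X-\phi'\geq-C$ there. Together with Lemma \ref{lem:z}(a) on $[0,1]$, this yields
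\begin{equation}\label{eq:start}
J(1)\geq c,\qquad0<X(1)\leq C.
\end{equation}

If $\gamma\leq\frac4{n-1}$, the quadratic form $Q$ in \eqref{eq:R1} is nonnegative. Then
\[
0<X(T)\leq C-(n-1)(T-1),
\]
which is false for large $T$. So $\gamma>\frac4{n-1}$. In particular $n\geq4$ and $\gamma\leq\frac32$.

Define
\[
k:=\frac{(n-1)\gamma-4}{(n-1)(2-\gamma)}>0,\qquad E:=\frac{J^k}X.
\]
Substituting $\phi'=X-H$ in \eqref{eq:R1} gives $Q=\frac1\gamma X^2-\frac{2-\gamma}\gamma XH+\beta H^2$. Comparing coefficients, we find
\[
Q+kXH=\frac k{2-\gamma}X^2+\beta\Big(H-\frac{2X}{2-\gamma}\Big)^2.
\]
As $\beta\geq0$ and $X>0$, it follows from \eqref{eq:R1} that on $[1,T]$
\begin{equation}\label{eq:E}
\frac{E'}E=kH-\frac{X'}X\geq\frac k{2-\gamma}X+\frac{n-1}X\geq2\sqrt{\frac{(n-1)k}{2-\gamma}}=kh.
\end{equation}
By \eqref{eq:start}, $E(T-1)\geq c\,e^{khT}$.

To pass from $E$ to $J$ we use \eqref{eq:E} again, in the form
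\[
-\Big(\frac1E\Big)'\geq\frac{n-1}{XE}=(n-1)J^{-k}.
\]
Integrating over $[T-1,T]$ and applying Jensen's inequality,
\[
\Big(\int_{T-1}^TJ\dd t\Big)^{-k}\leq\int_{T-1}^TJ^{-k}\dd t\leq\frac1{(n-1)E(T-1)}\leq Ce^{-khT}.
\]
For each $t\leq T$, the flow of $\nu$ maps $G$ injectively into $B_{T+1}(o)$. Hence
\[
\vol(B_{T+1}(o))\geq\int_G\int_{T-1}^TJ\dd t\dd\vol\geq c\,e^{hT}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Items \ref{it:diam} and \ref{it:vol} of Theorem \ref{thm:main}]
Lemma \ref{lem:growth}, applied on $M$, shows that $\inf u>0$. We normalize $\inf u=1$. Item \ref{it:diam} follows from Lemma \ref{lem:diam} and \eqref{eq:Dlinear}, and \eqref{eq:vol} follows from Lemma \ref{lem:bishop}. Since $\vol(\tilde M)=|\pi_1(M)|\vol(M)$, the fundamental group is finite.

If equality holds in \eqref{eq:vol}, then $m(\tilde M)=\vol(\tilde M)$, so $u\equiv1$. Now \eqref{eq:main} says that $\Ric\geq n-1$. By the equality case of Bishop's theorem, $\tilde M$ is the unit sphere.
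\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:eigen}]
Suppose that the inequality fails. Choose $\lambda>0$ so that $(n-1)\lambda$ lies strictly between its two sides. As $\Ric$ is continuous, there is a smooth function $V$ with
\[
\Ric-\lambda_1(-\gamma\Delta+\Ric)\leq V\leq\Ric-(n-1)\lambda.
\]
The operator $-\gamma\Delta+V$ is nonnegative on $C_c^\infty(M)$, so some smooth $u>0$ satisfies $\gamma\Delta u\leq Vu$. If $M$ is closed, take the first eigenfunction. Otherwise use \cite[Theorem 1]{FCS}, by which a nonnegative Schr\"odinger operator on a complete noncompact manifold annihilates a positive function.

This $u$ solves \eqref{eq:main}. If $\gamma>\frac4{n-1}$, our choice of $\lambda$ gives $\ent(M)<h$, so \eqref{eq:growth} holds. Then \eqref{eq:vol} contradicts the choice of $\lambda$. The equality cases follow by direct computation, since hyperbolic space of curvature $-1$ has $\lambda_1(-\Delta)=(n-1)^2/4$ and entropy $n-1$.
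\end{proof}

\begin{remark}[The growth condition is optimal]\label{rmk:hyperbolic}
Let $\gamma>\frac4{n-1}$. On the product of $\RR$ with a flat torus $\mathbb T^{n-1}$ consider
\[
g=\mathrm dt^2+e^{\frac{2ht}{n-1}}g_{\mathbb T^{n-1}},\qquad u=e^{-ht/2}.
\]
Then $\Ric=-h^2/(n-1)$ and $\Delta u=-h^2u/4$, so \eqref{eq:main} holds with equality. Balls satisfy $\vol(B_r(o))\leq Ce^{hr}$. However, the volume is infinite and $\pi_1=\mathbb Z^{n-1}$.
\end{remark}

\begin{remark}[Noncompact manifolds covered by Theorem \ref{thm:main}]\label{rmk:cusp}
Let $n\geq4$, $\gamma\geq\frac4{n-1}$ and $a:=\frac{n-1}{n-3}$. On $\RR\times\Sph^{n-1}$ consider
\[
g=\mathrm dt^2+\varepsilon^2e^{-at^2}g_{\Sph^{n-1}},\qquad u=e^{at^2/\gamma};
\]
compare the examples of Xu \cite[Subsection 3.3]{Xu}. Here $H=-(n-1)at$ and $\phi'=2at$, so $X=-(n-1)t$ and $Q\leq0$. For small $\varepsilon$, the computation \eqref{eq:warped} shows that \eqref{eq:main} holds. This manifold is complete and noncompact, and it has finite volume.
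\end{remark}

\section{A distance bound independent of the function \texorpdfstring{$u$}{u}}\label{sec:sets}

In this section we work on $\tilde M$, under the hypotheses of Theorem \ref{thm:main} and with $\inf u=1$. Thus $\hat g$ is complete, and $m(\tilde M)\leq\vol(\Sph^n)$ by Lemma \ref{lem:bishop}.

Let $p,q$ be distinct points that are not cut points of each other for $\hat g$. Let $\ell$ be the $g$-length of the minimizing $\hat g$-geodesic from $p$ to $q$, and let $z$ be the function associated with $\rho=\hat d(p,\cdot)$ along it. If $\ell\geq4$, we say that \emph{$q$ is remote from $p$} when $z(\ell/2+1)\leq0$.

\begin{lemma}\label{lem:remote}
If $\ell\geq4$, then $q$ is remote from $p$ or $p$ is remote from $q$.
\end{lemma}

\begin{proof}
Let $\bar z$ be the function associated with $\rho=-\hat d(q,\cdot)$ along the same parametrized geodesic, and put $\tau:=\ell/2$. If the conclusion fails, then $z(\tau+1)>0$ and $\bar z(\tau-1)<0$. Lemma \ref{lem:z} gives
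\[
\int_\tau^{\tau+1}e^w\leq z(\tau)<\Big(\int_{\tau-1}^\tau e^{-w}\Big)^{-1},\qquad
\int_{\tau-1}^\tau e^w\leq|\bar z(\tau)|<\Big(\int_\tau^{\tau+1}e^{-w}\Big)^{-1}.
\]
Multiplying, we find
\[
\int_{\tau-1}^\tau e^w\cdot\int_{\tau-1}^\tau e^{-w}\cdot\int_\tau^{\tau+1}e^w\cdot\int_\tau^{\tau+1}e^{-w}<1.
\]
This contradicts the Cauchy--Schwarz inequality on each of the two unit intervals.
\end{proof}

\begin{lemma}\label{lem:tail}
Let $p\in\tilde M$ and $r\geq4$. The points $q$ that are remote from $p$ and satisfy $d(p,q)\geq r$ form a set of $m$-measure at most $\frac1ne^{-\sqrt n(r-4)}m(\tilde M)$.
\end{lemma}

\begin{proof}
Use polar coordinates centered at $p$. Fix a direction whose geodesic contains such a point $q$, say at time $t_q\geq r$. On this geodesic $z$ has a unique zero $t_0$, and $t_0\leq t_q/2+1$. Hence
\[
t_q\geq t_1:=t_0+\frac r2-1\geq t_0+1.
\]
For $t>t_0$ set $Y:=F^{n-1}/|z|$. Since $F'=xF$ and $x<0$, \eqref{eq:R3} gives
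\[
\frac{Y'}Y\leq-n|x|-\frac1{|x|}.
\]
Therefore $Y'\leq-2\sqrt n\,Y$, and also $Y'\leq-n|x|Y=-nF^{n-1}e^{-w}$. Integrating up to the cut time $t_*\in(0,\infty]$ of this direction,
\[
\int_{t_1}^{t_*}F^{n-1}e^{-w}\dd t\leq\frac1nY(t_1)\leq\frac1ne^{-\sqrt n(r-4)}\,Y(t_0+1).
\]
By Lemma \ref{lem:z}(b) and the Cauchy--Schwarz inequality, $|z(t_0+1)|^{-1}\leq\int_{t_0}^{t_0+1}e^{-w}$. As $F$ decreases after $t_0$,
\[
Y(t_0+1)\leq\int_{t_0}^{t_0+1}F^{n-1}e^{-w}\dd t\leq\int_0^{t_*}F^{n-1}e^{-w}\dd t.
\]
Combine the last two displays, integrate over the directions, and use \eqref{eq:polar}.
\end{proof}

\begin{proof}[Proof of Item \ref{it:sets} of Theorem \ref{thm:main}]
Let $r:=d(A_1,A_2)$. The logarithm in \eqref{eq:sets} is nonnegative by \eqref{eq:vol}, so we may assume $r\geq4$. By Lemma \ref{lem:remote}, in almost every pair $(p,q)\in A_1\times A_2$ one point is remote from the other. Fubini's theorem and Lemma \ref{lem:tail} give
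\[
m(A_1)\,m(A_2)\leq\frac1ne^{-\sqrt n(r-4)}\,m(\tilde M)\,\big(m(A_1)+m(A_2)\big).
\]
Divide by $\max\{m(A_1),m(A_2)\}$. Since $\vol\leq m$, $m(\tilde M)\leq\vol(\Sph^n)$ and $n\geq3$, we obtain
\[
\min\{\vol(A_1),\vol(A_2)\}\leq e^{-\sqrt n(r-4)}\vol(\Sph^n),
\]
which is \eqref{eq:sets}.
\end{proof}

\end{document}
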